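\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\rpwf}{{\rm rep}^{\rm pwf}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pa}{\mathcal{P}_\alpha}
\newcommand{\oP}{\overline{\mathcal{P}}_\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{{\rm op}}

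\title[Projective and injective representations of thread quivers]{Projective and injective representations of generalized thread quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indecomposable projective and injective objects among the pointwise finite-dimensional representations of any thread quiver modulo any weakly admissible ideal. This removes the boundedness hypothesis from the classification theorem of Paquette, Rock and Y{\i}ld{\i}r{\i}m. Besides the projectives attached to intervals there is one further family, which does not depend on the threads. Under a countability assumption, which cannot be dropped, every indecomposable projective is a quotient of a limit taken along an interval or a single infinite path, whatever the relations are. For monomial ideals we obtain an explicit list for every quiver, extending a theorem of Jiao.
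\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{History}

For a finite quiver with an admissible ideal, the indecomposable projective representations correspond to the vertices. Over an infinite category, the pointwise finite-dimensional (pwf) representations can have more projective objects. On the real line, for example, an open half-line $(a,\infty)$ supports a pwf projective that is not representable \cite{IRT}. Similar ``vertices at infinity'' occur among the injective representations of posets \cite{Hop} and of infinite trees \cite{EEG}.

Jiao \cite[Theorem 1]{Jiao} treated quivers without relations that are interval finite, meaning that there are finitely many paths between any two vertices. He proved that every indecomposable pwf projective comes from a vertex or from an infinite path.

Thread quivers combine the discrete and the continuous situations. They were introduced by Berg and van Roosmalen \cite{BvR} and generalized by Paquette, Rock and Y{\i}ld{\i}r{\i}m \cite{PRY}, who insert an arbitrary totally ordered set into each arrow of a quiver $Q$. Let $\A=\C/\I$ be a quotient of the resulting path category by a weakly admissible ideal. Each interval $J$ gives a projective $P_J$, the direct limit of the representable functors along $J$. The classification theorem \cite[Theorem 2]{PRY} says that every indecomposable pwf projective has this form, provided that $\A$ is \emph{left $Q$-bounded}: each vertex receives non-zero morphisms from only finitely many vertices.

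Boundedness is assumed in two of the three principal theorems of \cite{PRY}. Del Regno \cite{DR} removed it from the one on the hereditary property. Here we remove it from the classification. The hypothesis excludes basic examples such as the threaded grids $\mathbb{Z}^d$. Its role in \cite{PRY} is to make a given representation the quotient of a pwf direct sum of the $P_J$, and in general no such cover exists. Jiao's description does not carry over directly either: with relations, a projective need not even be a direct summand of a limit along a path (Example~\ref{ex:group}).

\subsection*{Outline and contributions}

Section~\ref{sec:threads} recalls thread quivers and attaches a representation $P_\xi$ to each inverse system $\xi$ in $\A$. Intervals and \emph{rays}, that is, infinite paths ending at a vertex, are examples of such systems.

Section~\ref{sec:gen} contains our main tool. For an indecomposable projective $P$ and a finite set $F$ of objects, every element outside a certain proper subrepresentation generates $P(x)$ for all $x\in F$ (Proposition~\ref{prop:key}). Thus $P$ behaves like a local module, although it may have no maximal subrepresentation.

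In Section~\ref{sec:ends} we deduce the classification. It uses \emph{ends}, which are inverse systems of vertices satisfying three conditions on morphisms of the bound quiver $(Q,\I\cap kQ)$; see Definition~\ref{def:end}.

\begin{thm}[Theorem~\ref{thm:main}]
Let $(Q,\mathcal P)$ be any thread quiver and $\I$ any weakly admissible ideal.
\begin{enumerate}
\item The indecomposable projectives of $\rpwf\A$ are exactly the non-zero $P_J$, for intervals $J$, and the $P_\xi$, for ends $\xi$.
\item The two families are disjoint. Two intervals give isomorphic non-zero projectives if and only if they have the same start, and two ends do so if and only if they have the same annihilator.
\end{enumerate}
The dual statement classifies the indecomposable injectives.
\end{thm}

An end may involve linear combinations of paths. In Section~\ref{sec:rays} we show that actual paths still control the answer if ``finitely many'' is relaxed to ``countably many'' in the definition of $Q$-boundedness. We then call $\A$ \emph{left $Q$-countable}, and dually on the right. Both conditions hold when $Q$ is countable or locally finite.

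\begin{thm}[Theorem~\ref{thm:rays}]
Let $\I$ be an arbitrary ideal.
\begin{enumerate}
\item If $\A$ is left $Q$-countable, then every indecomposable projective of $\rpwf\A$ is a quotient of $P_\omega$ for an interval or a ray $\omega$.
\item If $\A$ is Hom-finite and right $Q$-countable, then the indecomposable injectives of $\rpwf\A$ are exactly the indecomposable pwf direct summands of the dual representations $I_\omega$, for intervals and rays $\omega$ of the opposite thread quiver.
\end{enumerate}
\end{thm}

Section~\ref{sec:monomial} treats monomial ideals, including $\I=0$. Here neither admissibility nor countability is needed, and $\A$ need not be Hom-finite. \emph{Narrow} intervals and rays are defined by counting paths (Definition~\ref{def:narrow}).

\begin{thm}[Theorem~\ref{thm:monomial}]
Let $(Q,\mathcal P)$ be any thread quiver and $\I$ any monomial ideal. Then $\omega\mapsto P_\omega$ is a bijection from the narrow intervals and rays, up to having the same start, to the isomorphism classes of indecomposable projectives of $\rpwf\A$.
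\end{thm}

Finally, in Section~\ref{sec:exs} we recover the theorem of \cite{PRY} and work out the threaded grids. We also show that in Theorem 2(1) countability cannot be dropped and ``quotient'' cannot be replaced by ``direct summand''.

\subsection*{Future work}

For ideals that are neither weakly admissible nor monomial we obtain criteria for projectivity (Corollary~\ref{cor:any} and Theorem~\ref{thm:rays}), but not a list. It would also be useful to make the ends explicit for further classes of relations.

\subsection*{Preliminaries and conventions}

The field $k$ is arbitrary. A \emph{representation} of a small $k$-linear category $\A$ is a covariant linear functor $M$ to vector spaces, and a \emph{right module} is a representation of $\A^\op$. We write $\A(x,y)$ for Hom spaces and $fm$ for $M(f)(m)$. An element $m\in M(z)$ \emph{generates} $M(x)$ if $\A(z,x)m=M(x)$. The words \emph{projective} and \emph{injective} always refer to objects of the category of pwf representations, denoted $\rpwf\A$.

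Let $D$ be the pointwise $k$-dual. It is a duality between $\rpwf\A$ and $\rpwf\A^\op$, and
\[\Hom(M,DN)\cong D(N\otimes_\A M)\cong\Hom(N,DM)\]
for every representation $M$ and right module $N$. We use the following results of Botnan and Crawley-Boevey \cite[Theorems 1.1 and 1.2]{BCB}; see also \cite{CB}.
\begin{itemize}
\item[(K)] Every pwf representation of a small category is a direct sum of indecomposables with local endomorphism rings.
\item[(B)] Every pwf representation of a totally ordered set is a direct sum of interval representations.
\end{itemize}
By (K), the projectives are the pwf direct sums of indecomposable projectives. The next standard fact follows by writing an inverse limit as the dual of a direct limit.
\begin{itemize}
\item[(L)] Inverse limits over a directed set are exact on systems $(V_i)$ of finite-dimensional spaces. The image of $\varprojlim V_j\to V_i$ is the image of $V_j\to V_i$ for all sufficiently large $j$.
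\end{itemize}

\section{Representations from intervals and rays}\label{sec:threads}

\subsection{Thread quivers}

We follow \cite{PRY}. A \emph{thread quiver} $(Q,\mathcal P)$ consists of a quiver $Q=(Q_0,Q_1,s,t)$ and a totally ordered set $\Pa$, possibly empty, for each arrow $\alpha$. Let $\oP$ be $\Pa$ with a new minimum and a new maximum, which stand for $s(\alpha)$ and $t(\alpha)$.

The \emph{path category} $\C$ is the $k$-linear category with objects $Q_0\sqcup\bigsqcup_\alpha\Pa$ generated by morphisms $\eta_{yx}\colon x\to y$, for $x\le y$ in some $\oP$. The relations are $\eta_{xx}=1$ and $\eta_{zy}\eta_{yx}=\eta_{zx}$ within each $\oP$. The generator from the minimum to the maximum of $\oP$ is identified with $\alpha$, so the full subcategory on $Q_0$ is $kQ$. The word \emph{vertex} is reserved for elements of $Q_0$.

Composites of generators are called \emph{path-like elements}. They form bases of the Hom spaces, and the non-trivial ones span an ideal $\J$. We grade $\C$ by letting $\eta_{yx}$ have degree $1$ if $x<y=\max\oP$, and degree $0$ otherwise. The degree of a path of $Q$ is then its length.

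Throughout, $\I$ is an ideal of $\C$ and $\A=\C/\I$. The image of $\J$ in $\A$ is also denoted $\J$.

\begin{definition}
The ideal $\I$ is \emph{weakly admissible} if $\I\subseteq\J$, the category $\A$ is Hom-finite, and each $\A(x,x)$ is local. It is \emph{monomial} if it is generated by non-trivial path-like elements.
\end{definition}

In the weakly admissible case each $\J(x,x)$ is nilpotent in $\A$, and the morphisms outside $\J$ are invertible.

An \emph{interval} is either a set $\{v\}$ with $v\in Q_0$ or a non-empty convex subset of some $\Pa$. The \emph{interval representation} $M_J$ of $\C$ is $k$ on $J$ and $0$ elsewhere. The $\eta_{yx}$ with $x\le y$ in $J$ act as the identity, and all other non-trivial path-like elements act as zero. Two intervals in $\Pa$ \emph{have the same start} if they share an element below which they coincide. The interval $\{v\}$ has the same start only as itself.

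For a representation $M$, let $M^\circ$ be the subrepresentation generated by the $M(v)$ with $v\in Q_0$. We say that $M$ has an \emph{interval quotient} if it maps onto some $M_J$.

\begin{lemma}\label{lem:noquot}
A pwf representation $M$ has no interval quotient if and only if $M=M^\circ=\J M$. In that case $M(v)=\sum_{t(\beta)=v}\beta M(s(\beta))$ for every vertex $v$.
\end{lemma}

\begin{proof}
The quotient $M/M^\circ$ vanishes on $Q_0$, so it is the direct sum of its restrictions to the sets $\Pa$. By (B) it is a direct sum of interval representations. So is $M/\J M$, with one-point intervals. Conversely, every $M_J$ has $M_J^\circ=0$ or $\J M_J=0$. This proves the equivalence, and the last assertion follows from $M=\J M^\circ$.
\end{proof}

\subsection{Direct limits of representable functors}

A \emph{system} $\xi=(x_i,f_{ij})$ in $\A$ consists of objects $x_i$, indexed by a directed poset, and morphisms $f_{ij}\colon x_j\to x_i$ for $i\le j$, with $f_{ii}=1$ and $f_{ij}f_{jl}=f_{il}$. Put
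\[P_\xi=\varinjlim_i\A(x_i,-),\]
and let $\ep_i\in P_\xi(x_i)$ be the class of the identity. Then $\ep_i=f_{ij}\ep_j$, and every element of $P_\xi$ has the form $g\ep_i$. Moreover, $g\ep_i=0$ if and only if $gf_{ij}=0$ for some $j\ge i$. By Yoneda's lemma,
\begin{equation}\label{eq:hom}
\Hom(P_\xi,M)=\varprojlim_i M(x_i).
\end{equation}
So $\Hom(P_\xi,-)$ is exact on $\rpwf\A$ by (L). In particular, $P_\xi$ is projective whenever it is pwf.

An interval $J$, with the reversed order and the morphisms $\eta_{jj'}$, is a system. This defines $P_J$. (The intervals of $\oP$ used in \cite{PRY} give no further representations.)

A \emph{ray} is an infinite sequence of arrows $\gamma=\alpha_1\alpha_2\cdots$ with $s(\alpha_n)=t(\alpha_{n+1})$. It \emph{ends} at $t(\alpha_1)$, and its \emph{tails} are the rays $\gamma_{n\infty}=\alpha_{n+1}\alpha_{n+2}\cdots$. The vertices $x_n=t(\alpha_{n+1})$ and the paths $\gamma_{nm}=\alpha_{n+1}\cdots\alpha_m$ form a system, which defines $P_\gamma$. A ray is \emph{non-zero} if no $\gamma_{nm}$ lies in $\I$. Two rays \emph{have the same start} if they have a common tail. By cofinality, intervals or rays with the same start give isomorphic representations.

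The category $\A^\op$ comes from the opposite thread quiver. For a system $\xi$ in $\A^\op$ we put $I_\xi=DP_\xi$. Every statement below has a dual for injectives, obtained by applying $D$.

For weakly admissible ideals the next lemma is contained in \cite[Section 5]{PRY}. We give a proof that also covers monomial ideals.

\begin{lemma}\label{lem:PJ}
Let $\I$ be weakly admissible or monomial, and let $P_J\neq0$. Then $P_J$ is indecomposable, has an interval quotient, and determines $J$ up to having the same start. If $\I$ is weakly admissible, then $P_J$ is pwf.
\end{lemma}

\begin{proof}
We first note:
\begin{itemize}
\item[$(*)$] If $v\in Q_0$, $u\in P_J(v)$ and $u=hu$ with $h\in\J(v,v)$, then $u=0$.
\end{itemize}
In the weakly admissible case this holds because $h$ is nilpotent. In the monomial case $P_J$ is non-negatively graded and all terms of $h$ have positive degree.

Let $J=\{v\}$. Then $P_J/\J P_J=M_J$ is simple. In a decomposition $P_J=P'\oplus P''$ one summand, say $P''$, therefore equals $\J P''$. It is generated by one element $u\in P''(v)$, so $(*)$ gives $P''=0$.

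Let $J\subseteq\Pa$. The element $u=\eta_{t(\alpha),j}\ep_j$ does not depend on $j\in J$ and generates $P_J^\circ$. The quotient $P_J/P_J^\circ$ is spanned by the classes of the $\eta_{yj}\ep_j$ with $y\in\Pa$. Hence it is either zero or $M_{J'}$ for an interval $J'$ with the same start as $J$. Let $P''$ be a direct summand of $P_J$ with $P''=(P'')^\circ$. It is generated by the component $u''$ of $u$. The component of $\ep_j$ is thus $gu''$ for some $g$, and $u''=\eta_{t(\alpha),j}\,gu''$. By $(*)$, $P''=0$. It follows that $P_J/P_J^\circ\ne0$, and that $P_J$ is indecomposable because $M_{J'}$ is.

The two cases are distinguished by whether $P_J=P_J^\circ$. The start of $J$ can then be read off from $P_J/\J P_J$ or from $P_J/P_J^\circ$.

Finally, given an object $y$, choose $j\in J$, with $j\le y$ if $y\in J$. For $j'\le j$ in $J$, every morphism $j'\to y$ factors through $\eta_{jj'}$. Hence $P_J(y)$ is a quotient of $\A(j,y)$.
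\end{proof}

\section{Generators of indecomposable projectives}\label{sec:gen}

In this section the ideal $\I$ is arbitrary. We begin with a version of the double annihilator property of quasi-injective modules, which is due to Johnson and Wong \cite{JW}.

Let $P$ be a representation and let $x_1,\dots,x_n$ be objects. Consider the right module $X=\bigoplus_i\A(-,x_i)$ and the space $W=\bigoplus_iP(x_i)$. For $f\in X(z)$ and $m\in P(z)$ we have $fm\in W$. For a submodule $Y\subseteq X$, let $YP\subseteq W$ be the span of all $fm$ with $z$ an object, $f\in Y(z)$ and $m\in P(z)$.

\begin{lemma}\label{lem:JW}
Let $P$ be projective, $R=\End P$ and $w\in W$. There is a submodule $Y\subseteq X$ with $YP=Rw$.
\end{lemma}

\begin{proof}
Identify $DW$ with $\Hom(X,DP)$. A functional vanishes on $YP$ exactly when the corresponding morphism vanishes on $Y$. Let $u_1,\dots,u_d$ be a basis of the functionals that vanish on $Rw$, and let $Y$ be the kernel of $(u_1,\dots,u_d)\colon X\to(DP)^d$. Then $YP\subseteq Rw$.

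If $u$ vanishes on $YP$, it factors through the submodule $X/Y$ of $(DP)^d$. As $DP$ is injective, the induced morphism extends to $(DP)^d$. Thus $u=\sum_i u_i\circ r_i$ with $r_i\in R$, and $u$ vanishes on $Rw$. Hence $YP=Rw$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $P$ be an indecomposable projective and $F$ a finite set of objects. There is a proper subrepresentation $N_F\subsetneq P$ such that, for every object $z$, every element of $P(z)\setminus N_F(z)$ generates $P(x)$ for all $x\in F$.
\end{proposition}

\begin{proof}
If $P$ vanishes on $F$, take $N_F=0$. Otherwise let $w=(w_1,\dots,w_n)$ list a basis of each $P(x)$ with $x\in F$, and choose $Y$ as in Lemma~\ref{lem:JW}. By (K), the ring $R=\End P$ is local. Let $\mathfrak m$ be its maximal ideal and define
\[N_F(z)=\{m\in P(z)\mid fm\in\mathfrak m w\text{ for all }f\in Y(z)\}.\]
This is a subrepresentation because $Y$ is a submodule. It is proper, since $w$ lies in $YP$ but not in $\mathfrak mw$.

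If $m\notin N_F(z)$, then $fm=rw$ for some $f\in Y(z)$ and $r\in R\setminus\mathfrak m$. As $r$ is an automorphism, the components of $fm$ again list a basis of each $P(x)$ with $x\in F$.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $P$ be an indecomposable projective and $\rho\colon P\to M_J$ an epimorphism. There is an epimorphism $\pi\colon P_J\to P$ with $\rho\pi(\ep_j)=1$ for all $j\in J$.
\end{corollary}

\begin{proof}
The epimorphism $P_J\to M_J$ sending each $\ep_j$ to $1$ lifts to $\pi\colon P_J\to P$, since $\Hom(P_J,-)$ is exact. Then $P=\operatorname{Im}\pi+\operatorname{Ker}\rho$. Suppose that $\pi$ is not onto. Choose $x$ with $(\operatorname{Im}\pi)(x)\ne P(x)$, and $j\in J$. Both $\operatorname{Im}\pi$ and $\operatorname{Ker}\rho$ are then contained in $N_{\{x,j\}}$, a contradiction.
\end{proof}

The \emph{annihilator} of a representation is the ideal of morphisms that act on it as zero.

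\begin{proposition}\label{prop:ann}
Two indecomposable projectives with the same annihilator are isomorphic.
\end{proposition}

\begin{proof}
Let $P$ and $P'$ have annihilator $\mathcal K$, and choose $x$ with $P(x)\ne0$. A basis of $DP(x)$ embeds the non-zero right module $N=(\A/\mathcal K)(-,x)$ in some $(DP)^n$. The same applies to $P'$. We obtain epimorphisms $\pi\colon P^n\to DN$ and $\pi'\colon(P')^m\to DN$. By projectivity, $\pi=\pi'\varphi$ and $\pi'=\pi\psi$ for some $\varphi,\psi$. Hence $\pi(1-\psi\varphi)=0$.

If $P\not\cong P'$, then no composite $P\to P'\to P$ is invertible. The entries of the matrix $\psi\varphi$ then lie in the maximal ideal of $\End P$. So $1-\psi\varphi$ is invertible and $\pi=0$, a contradiction.
\end{proof}

\section{The classification theorem}\label{sec:ends}

\subsection{Limits of single representables}

By the Govorov--Lazard theorem, a flat module is a direct limit of finitely generated free modules. We show that for an indecomposable pwf projective, a single representable functor suffices at each stage.

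\begin{proposition}\label{prop:prorep}
Let $\A$ be Hom-finite, and let $P$ be an indecomposable projective that is generated by its values on a set $S$ of objects. Then $P\cong P_\xi$ for a system $\xi$ with objects in $S$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the category of pairs $(z,m)$ with $z\in S$ and $m\in P(z)$. A morphism $(z',m')\to(z,m)$ is a morphism $f\colon z'\to z$ with $fm'=m$. We claim the following.
\begin{enumerate}
\item[(a)] For any elements $m_1,\dots,m_r$ of $P$, there are $(z,m)\in\mathcal E$ and morphisms $h_i$ with $m_i=h_im$.
\item[(b)] If $(z,m)\in\mathcal E$ and $g\colon z\to y$ satisfies $gm=0$, there is $f\colon(z',m')\to(z,m)$ with $gf=0$.
\end{enumerate}
Claim (a) follows from Proposition~\ref{prop:key}, since $N_F$ cannot contain $P(z)$ for all $z\in S$.

For (b), let $Y$ be the kernel of $\A(-,g)\colon\A(-,z)\to\A(-,y)$. Suppose that $u\in DP(z)$ vanishes on $YP$. The corresponding morphism $\A(-,z)\to DP$ factors through the image of $\A(-,g)$, and hence extends to the pwf module $\A(-,y)$. So $u=u'\circ P(g)$ for some $u'$, and $u(m)=0$. This shows that $m\in YP$, say $m=\sum f_im_i$ with $gf_i=0$. By (a) we can write $m_i=h_im'$ with $(z',m')\in\mathcal E$. Take $f=\sum f_ih_i$.

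By (a), and by (b) applied to the difference of two parallel morphisms, $\mathcal E^\op$ is filtered. The natural map $\varinjlim_{(z,m)}\A(z,-)\to P$ is surjective by (a) and injective by (b). Finally, every small filtered category receives a cofinal functor from a directed poset \cite[Theorem 1.5]{AR}. This gives $\xi$.
\end{proof}

\begin{corollary}\label{cor:any}
Let $\I$ be arbitrary. An indecomposable pwf representation is projective if and only if it has the form $P_\xi$ over every Hom-finite quotient of $\A$ through which it factors.
\end{corollary}

\begin{proof}
A projective stays projective over such a quotient, so Proposition~\ref{prop:prorep} gives necessity. For sufficiency, any finitely many pwf representations factor through a common Hom-finite quotient, namely the quotient by the annihilator of their direct sum.
\end{proof}

\subsection{Ends}

For the rest of this section $\I$ is weakly admissible. Let $\B=kQ/(\I\cap kQ)$ be the full subcategory of $\A$ on $Q_0$.

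\begin{definition}\label{def:end}
An \emph{end} is a system $\xi=(x_i,f_{ij})$ in $\B$, with all $f_{ij}\neq0$, that satisfies the following.
\begin{itemize}
\item[(E1)] For every $i$ there is $j\ge i$ with $f_{ij}\in\J$.
\item[(E2)] For every vertex $y$,
\[\sup_i\ \min_{j\ge i}\ \operatorname{rank}\bigl(\B(f_{ij},y)\colon\B(x_i,y)\to\B(x_j,y)\bigr)<\infty.\]
\item[(E3)] For every $i$ there is $j\ge i$ with this property: whenever $l\ge j$ and $f_{jl}=g+g'$, there are $m\ge l$ and $h\colon x_m\to x_l$ with $f_{im}=f_{ij}gh$ or $f_{im}=f_{ij}g'h$.
\end{itemize}
The \emph{annihilator} $\ann\xi$ consists of the morphisms $g\colon y\to y'$ of $\B$ such that, for every $i$ and every $h\colon x_i\to y$, we have $ghf_{ij}=0$ for some $j\ge i$.
\end{definition}

\begin{lemma}\label{lem:end}
Let $\xi$ be a system in $\B$ with all $f_{ij}\ne0$, and let $P=P_\xi$, formed over $\A$.
\begin{enumerate}
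\item \textup{(E1)} holds if and only if $P=\J P$.
\item \textup{(E2)} holds if and only if $P$ is pwf.
\item If \textup{(E2)} holds, then \textup{(E3)} holds if and only if $P$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that every $\ep_i$ is non-zero.

(1). Under (E1), each $\ep_i=f_{ij}\ep_j$ lies in $\J P$. If (E1) fails at $i$, then all $f_{ij}$ are invertible, so $P\cong\A(x_i,-)$ and $P\ne\J P$.

(2). The supremum in (E2) is $\dim P(y)$. For $y\in\Pa$, the space $P(y)$ is a quotient of $P(s(\alpha))$.

(3). Let $R=\End P$. By \eqref{eq:hom} and (L), for every $i$ we have
\begin{equation}\label{eq:stable}
f_{ij}P(x_j)=R\ep_i\quad\text{for all sufficiently large }j.
\end{equation}
Suppose that $P$ is indecomposable, and choose $j$ as in \eqref{eq:stable}. If $f_{jl}=g+g'$, then $f_{ij}g\ep_l=r\ep_i$ and $f_{ij}g'\ep_l=(1-r)\ep_i$ for some $r\in R$. As $R$ is local, we may assume by symmetry that $r$ is invertible. Write $r^{-1}\ep_l=h\ep_m$ with $m\ge l$. Then $(f_{im}-f_{ij}gh)\ep_m=0$. After increasing $m$ we get $f_{im}=f_{ij}gh$.

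Conversely, assume (E3) and suppose that $P=P'\oplus P''$ with $P'(y')\ne0$ and $P''(y'')\ne0$. Decompose each $\ep_i$ as $\ep_i'+\ep_i''$. Choose $i$ such that $\ep_i$ generates $P(y')$ and $P(y'')$, and choose $j$ as in (E3). Write $\ep_j'=g_0\ep_n$ with $n\ge j$, and take $l\ge n$ with $f_{nl}P(x_l)=R\ep_n$. Put $g=g_0f_{nl}$ and $g'=(f_{jn}-g_0)f_{nl}$. Then
\[g+g'=f_{jl},\qquad f_{ij}gP(x_l)=R\ep_i',\qquad f_{ij}g'P(x_l)=R\ep_i''.\]
By (E3), $\ep_i$ lies in one of these two spaces, say $\ep_i=r\ep_i'$. Then $P(y'')\subseteq r(P'(y''))$. This is impossible, since $\dim P'(y'')<\dim P(y'')$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\I$ be weakly admissible.
\begin{enumerate}
\item The indecomposable projectives of $\rpwf\A$ are, up to isomorphism, exactly the non-zero $P_J$ for intervals $J$ and the $P_\xi$ for ends $\xi$.
\item No member of the first family is isomorphic to a member of the second. Within the families, $P_J\cong P_{J'}$ if and only if $J$ and $J'$ have the same start, and $P_\xi\cong P_\zeta$ if and only if $\ann\xi=\ann\zeta$.
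\end{enumerate}
Dually, the indecomposable injectives are the non-zero $I_J$ and the $I_\xi$ for ends $\xi$ of $\A^\op$.
\end{theorem}

\begin{proof}
(1). The listed representations are pwf and indecomposable by Lemmas~\ref{lem:PJ} and~\ref{lem:end}, and hence projective by \eqref{eq:hom}.

Let $P$ be an indecomposable projective. If $P$ has an interval quotient, Corollary~\ref{cor:lift} gives an epimorphism $P_J\to P$. It splits because $P_J$ is pwf, so it is an isomorphism.

Otherwise $P=P^\circ=\J P$ by Lemma~\ref{lem:noquot}. Proposition~\ref{prop:prorep} with $S=Q_0$ gives $P\cong P_\xi$ for a system $\xi$ in $\B$. Choose $i_0$ with $\ep_{i_0}\ne0$ and keep only the indices $i\ge i_0$. Then all $\ep_i$, and so all $f_{ij}$, are non-zero. By Lemma~\ref{lem:end}, $\xi$ is an end.

(2). For an end $\xi$ we have $P_\xi=P_\xi^\circ=\J P_\xi$, so $P_\xi$ has no interval quotient. The assertions involving intervals now follow from Lemma~\ref{lem:PJ}.

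By \eqref{eq:hom}, restriction to $\B$ is fully faithful on the representations $P_\xi$. The restriction of $P_\xi$ is an indecomposable projective of $\rpwf\B$ with annihilator $\ann\xi$. Proposition~\ref{prop:ann}, applied to $\B$, completes the proof.
\end{proof}

\section{Reduction to infinite paths}\label{sec:rays}

In this section the ideal $\I$ is again arbitrary.

\begin{definition}
The category $\A$ is \emph{left $Q$-countable} if, for each vertex $y$, there are at most countably many vertices $x$ with $\A(x,y)\ne0$. It is \emph{right $Q$-countable} if $\A^\op$ is left $Q$-countable.
\end{definition}

It is easy to find a ray that acts non-trivially on a projective without interval quotients. The difficulty is to find one along which the whole projective is generated.

\begin{proposition}\label{prop:ray}
Let $P$ be an indecomposable projective without interval quotients. Suppose that, for each vertex $y$, only countably many vertices admit a path $p$ to $y$ with $P(p)\ne0$. Then $P$ is a quotient of $P_\gamma$ for some ray $\gamma$.
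\end{proposition}

\begin{proof}
We have $P=P^\circ$. So, for each finite set $F$, there is a vertex $z$ with $N_F(z)\ne P(z)$. Fix a vertex $y$ with $P(y)\ne0$. Let $y_0,y_1,\dots$ list, possibly with repetitions, the vertices that admit a path to $y$ acting non-trivially. If $y\in F$, then any $z$ as above is on this list. Hence $P$ is generated by the spaces $P(y_n)$.

We define finite sets $F_n$ and vertices $z_n$ recursively, and write $N_n=N_{F_n}$. Start with $F_0=\{y_0\}$. Given $F_n$, choose $z_n$ with $N_n(z_n)\ne P(z_n)$. By Lemma~\ref{lem:noquot}, $P(z_n)$ is the sum of the images of finitely many arrows. Let $F_{n+1}$ consist of their sources and of $y_0,\dots,y_{n+1}$.

The maps $P(p)$, for non-trivial paths $p\colon z_{n+1}\to z_n$, span a finite-dimensional space. Let $\Pi_n$ be a finite set of such paths whose maps span it. If $m\in P(z_{n+1})\setminus N_{n+1}(z_{n+1})$, then the vectors $pm$ with $p\in\Pi_n$ span $P(z_n)$. In particular,
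\begin{equation}\label{eq:step}
pm\notin N_n(z_n)\quad\text{for some }p\in\Pi_n.
\end{equation}

Call $(p_0,\dots,p_{r-1})\in\Pi_0\times\dots\times\Pi_{r-1}$ \emph{good} if there is $m\in P(z_r)$ with
\[p_n\cdots p_{r-1}m\notin N_n(z_n)\qquad\text{for }0\le n\le r.\]
Good sequences of every length exist: take $m\notin N_r(z_r)$ and use \eqref{eq:step} to choose $p_{r-1},\dots,p_0$ in this order. Initial segments of good sequences are good. By K\"onig's lemma there is an infinite sequence $(p_n)$ all of whose initial segments are good. Let $\gamma$ be the ray $p_0p_1\cdots$, so that
\[L:=\Hom(P_\gamma,P)=\varprojlim_n P(z_n).\]

For all $r\ge n$, the image of $P(z_r)\to P(z_n)$ is not contained in $N_n(z_n)$. By (L), neither is the image of $L\to P(z_n)$. Therefore
\[L_n=\{(\ell_r)\in L\mid \ell_r\in N_r(z_r)\text{ for all }r\ge n\}\]
defines an increasing sequence of proper subspaces of $L$.

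We claim that their union is not $L$. Give $L$ the topology of an inverse limit of discrete spaces. It is completely metrizable, and each $L_n$ is closed. If the $L_n$ covered $L$, one of them would have an interior point by Baire's theorem. It would contain the kernel of some projection $L\to P(z_r)$, and so have finite codimension. The sequence would then become constant, and some $L_n$ would equal $L$. This proves the claim.

Take $\ell\in L$ outside every $L_n$. Then $\ell_n\notin N_n(z_n)$ for infinitely many $n$, and each such $\ell_n$ generates $P(y_0),\dots,P(y_n)$. So $\ell\colon P_\gamma\to P$ is an epimorphism.
\end{proof}

\begin{theorem}\label{thm:rays}
Let $\A$ be left $Q$-countable and let $P$ be an indecomposable pwf representation. Below, $\omega$ ranges over intervals and rays.
\begin{enumerate}
\item If $P$ is projective, then it is a quotient of some $P_\omega$.
\item $P$ is projective if and only if the functor $\Hom(P,-)$ on $\rpwf\A$ is a direct summand of some $\Hom(P_\omega,-)$.
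\item If $\A$ is Hom-finite, then $P$ is projective if and only if $DP$ is a direct summand of some $DP_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Corollary~\ref{cor:lift} and Proposition~\ref{prop:ray}.

For pwf $M$ we have $\Hom(P,M)=\Hom(DM,DP)$ and $\Hom(P_\omega,M)=\Hom(DM,DP_\omega)$. A direct summand of an exact functor is exact, so the conditions in (2) and (3) are sufficient.

Now let $P$ be projective. By (1), we may regard $E=DP$ as a submodule of some $DP_\omega$. Let $E'$ be the sum of all pwf submodules of $DP_\omega$. It is a directed union of pwf modules containing $E$. The functor $-\otimes_\A P$ commutes with direct limits. It is exact on pwf modules, since its dual is $\Hom(-,E)$. Hence $E\otimes_\A P\to E'\otimes_\A P$ is injective. Dually, $\Hom(E',E)\to\Hom(E,E)$ is surjective, so $E$ is a direct summand of $E'$.

Since $\Hom(DM,DP_\omega)=\Hom(DM,E')$, this proves (2). If $\A$ is Hom-finite, then every cyclic module is pwf. Thus $E'=DP_\omega$, which proves (3).
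\end{proof}

\begin{corollary}\label{cor:uniform}
Let $\I$ be weakly admissible and $\A$ left $Q$-countable. Suppose that
\begin{equation}\label{eq:uniform}
\sup_{x\in Q_0}\dim\A(x,y)<\infty\quad\text{for every }y\in Q_0.
\end{equation}
Then the indecomposable projectives are the non-zero $P_J$ and the indecomposable direct summands of the $P_\gamma$, for rays $\gamma$.
\end{corollary}

\begin{proof}
By \eqref{eq:uniform}, each $P_\gamma$ is finite-dimensional at the vertices, and hence pwf. So every $P_\omega$ is projective, and the epimorphisms in Theorem~\ref{thm:rays}(1) split.
\end{proof}

\section{Path categories and monomial quotients}\label{sec:monomial}

In this section $Q$ is arbitrary and $\I$ is monomial. The path-like elements outside $\I$ form bases of the Hom spaces of $\A$, which may be infinite-dimensional.

\subsection{Independence of paths}

For path-like elements of $\C$, write $p\preceq p'$ if $p'=pq$ for a path-like element $q$. Such a $q$ is unique, and we call $p$ a \emph{terminal segment} of $p'$. The terminal segments of $p'$ are totally ordered, and only finitely many of them have a given source. Two path-like elements with the same target are \emph{incomparable} if neither is a terminal segment of the other.

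We will use the following extension property. Let $P$ be projective, and let $K\subseteq\A(-,y)$ be a submodule with pwf quotient. Then every morphism $K\to DP$ extends to $\A(-,y)$. Indeed, the pushout is an extension of $\A(-,y)/K$ by $DP$, so it is pwf and splits.

\begin{lemma}\label{lem:indep}
Let $P$ be projective, $p\colon x\to y$ path-like and $w\in P(x)$. Suppose that $pw$ lies in the sum of the images of the path-like elements incomparable with $p$. Then $w$ lies in
\[Z_p=\sum_{q\text{ path-like},\ pq\in\I}\operatorname{Im}P(q).\]
In particular, $pw=0$.
\end{lemma}

\begin{proof}
We may assume that $p\notin\I$. The path-like elements incomparable with $p$ span a submodule $K'$ of $\A(-,y)$. Let $K=p\A\oplus K'$. The quotient $\A(-,y)/K$ is spanned by terminal segments of $p$, so it is pwf.

Let $u\in DP(x)$ vanish on $Z_p$. Then $pq\mapsto u\circ P(q)$ and $K'\mapsto0$ define a morphism $K\to DP$. Extending it gives $u'\in DP(y)$ with $u'\circ P(p)=u$, and with $u'\circ P(p')=0$ for all $p'$ incomparable with $p$. Thus $u(w)=u'(pw)=0$. As $u$ was arbitrary, $w\in Z_p$.
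\end{proof}

\begin{lemma}\label{lem:cycle}
Every non-trivial oriented cycle of $Q$ acts nilpotently on every projective.
\end{lemma}

\begin{proof}
Suppose that a cycle $c$ at $x$ is not nilpotent on a projective $P$. There are $0\ne w\in P(x)$ and a polynomial $f$ with $f(0)=1$ and $f(c)w=0$. In particular, $w\in c^rP(x)$ for all $r$.

Let $Y\subseteq\A(-,x)$ be the submodule spanned by the path-like elements that are not terminal segments of any power of $c$. Any finitely many of them are incomparable with $c^r$ for large $r$. So $w\notin YP$ by Lemma~\ref{lem:indep}. Choose $u\in DP(x)$ that vanishes on $YP$ and has $u(w)=1$. It defines a morphism from $L=\A(-,x)/Y$ to $DP$.

Left multiplication by $c$ preserves $Y$ and raises degrees. Since $f(0)=1$, left multiplication by $f(c)$ is therefore injective on $L$. Its cokernel is spanned by the terminal segments of $c^{\deg f}$, and so is pwf. Put $K=Y+f(c)\A$. The composite
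\[K\longrightarrow f(c)L\cong L\longrightarrow DP\]
sends $f(c)$ to $u$ and extends to $\A(-,x)$. Hence $u=u'\circ P(f(c))$ for some $u'$. This gives $u(w)=0$, a contradiction.
\end{proof}

\subsection{The list of projectives}

\begin{definition}\label{def:narrow}
For a ray $\gamma$ and a vertex $y$, let $[\gamma]_y$ be the set of non-zero rays that end at $y$ and have the same start as $\gamma$.
\begin{enumerate}
\item A ray $\gamma$ is \emph{narrow} if it is non-zero, has no tail of the form $ccc\cdots$ for a cycle $c$, and every $[\gamma]_y$ is finite.
\item An interval $\{v\}$ with $v\in Q_0$ is \emph{narrow} if, for each vertex $y$, only finitely many paths $v\to y$ lie outside $\I$.
\item An interval $J\subseteq\Pa$ is \emph{narrow} if two conditions hold. First, some $j\in J$ has $\eta_{jj'}\notin\I$ for all $j'\le j$ in $J$. Second, for each vertex $y$, only finitely many paths $p\colon t(\alpha)\to y$ satisfy $p\,\eta_{t(\alpha),j}\notin\I$ for all $j\in J$.
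\end{enumerate}
\end{definition}

The paths counted in (2) and (3) index a basis of $P_J(y)$. For $y\in\mathcal P_\beta$ we have $\dim P_J(y)\le\dim P_J(s(\beta))+1$. Hence an interval $J$ is narrow exactly when $P_J$ is non-zero and pwf.

When $Q$ is interval finite, $\I=0$ and all threads are empty, the following theorem is Jiao's classification \cite{Jiao}. The sets $[\gamma]_y$ are adapted from that paper.

\begin{theorem}\label{thm:monomial}
Let $\I$ be monomial. The indecomposable projectives of $\rpwf\A$ are, up to isomorphism, exactly the $P_\omega$ with $\omega$ a narrow interval or a narrow ray. Two of them are isomorphic if and only if they come from two intervals, or two rays, with the same start. For a narrow ray $\gamma$ we have $\End P_\gamma=k$.
\end{theorem}

\begin{proof}
Let $\gamma$ be a ray without periodic tail, and let $y$ be a vertex. The distinct non-zero elements $p\ep_n$, with $p$ a path to $y$, form a basis of $P_\gamma(y)$. We have $p\ep_n\ne0$ exactly when the ray $p\gamma_{n\infty}$ is non-zero. If $p\gamma_{n\infty}=p'\gamma_{n\infty}$ with $p\ne p'$, then, say, $p'=pc$, and $\gamma_{n\infty}=c\gamma_{n\infty}$ is periodic. So the basis is indexed by $[\gamma]_y$, and $P_\gamma$ is pwf if and only if all these sets are finite.

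Let $\gamma$ be narrow and let $\delta$ be a ray with vertices $y_n$. The image of $P_\gamma(\delta_{nm})$ is spanned by the members of $[\gamma]_{y_n}$ of the form $\delta_{nm}\delta'$. This set is finite, so for large $m$ the only possible such member is $\delta_{n\infty}$. By \eqref{eq:hom}, we get $\End P_\gamma=k$, and $\Hom(P_\delta,P_\gamma)=0$ unless $\delta$ has the same start as $\gamma$. Moreover, $P_\gamma$ has no interval quotient by Lemma~\ref{lem:noquot}. Together with Lemma~\ref{lem:PJ}, this proves everything except that the list is complete.

Let $P$ be an indecomposable projective.

\emph{Case 1: there is an epimorphism $\rho\colon P\to M_J$.} Take $\pi\colon P_J\to P$ as in Corollary~\ref{cor:lift}, and put $w_j=\pi(\ep_j)$. Suppose that $\pi$ kills a non-zero element $\sum_i\lambda_ip_i\ep_j$. We may assume that the $p_i$ are distinct path-like elements, that $\lambda_ip_i\ep_j\ne0$ for all $i$, and that $p_1$ is $\preceq$-minimal among the $p_i$. Every other $p_i$ is either incomparable with $p_1$ or equal to $p_1c_i$ for a non-trivial $c_i\colon j\to j$. Lemma~\ref{lem:indep} gives
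\[\lambda_1w_j+\sum_{p_i=p_1c_i}\lambda_ic_iw_j\in Z_{p_1}.\]
The $c_i$ act as zero on $M_J$. If $p_1q\in\I$, then $q$ is not of the form $\eta_{jj'}$ with $j'\in J$, because $p_1\ep_j\ne0$. So $q$ also acts as zero on $M_J$. Applying $\rho$ gives $\lambda_1=0$, a contradiction. Hence $P\cong P_J$, and $J$ is narrow.

\emph{Case 2: $P$ has no interval quotient.} Distinct arrows with the same target are incomparable. By Lemma~\ref{lem:indep} the sum of their images is direct, so only finitely many of them act non-trivially. Proposition~\ref{prop:ray} therefore gives an epimorphism $\pi\colon P_\gamma\to P$. After replacing $\gamma$ by a tail, all $w_n=\pi(\ep_n)$ are non-zero. Since $w_n=\gamma_{nm}w_m$, the ray $\gamma$ is non-zero, and by Lemma~\ref{lem:cycle} it has no periodic tail.

Suppose that $\pi$ kills a non-zero element $\sum_i\lambda_ip_i\ep_n$, with distinct path-like $p_i$ and all $\lambda_ip_i\ep_n\ne0$. For large $m$ the elements $p_i\gamma_{nm}$ are pairwise incomparable. Otherwise we would have $p_{i'}=p_ic$ for a non-trivial cycle $c$, with $\gamma_{nm}\preceq c\gamma_{nm}$ for infinitely many $m$, and then $\gamma_{n\infty}=ccc\cdots$. After increasing $n$, we may thus assume that the $p_i$ are pairwise incomparable.

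By Lemma~\ref{lem:indep}, $w_n$ lies in the sum of the images of finitely many $q$ with $p_1q\in\I$. As $p_1\ep_n\ne0$, none of these $q$ is a terminal segment of any $\gamma_{nm}$. For large $m$ they are therefore all incomparable with $\gamma_{nm}$. Applying Lemma~\ref{lem:indep} to $w_n=\gamma_{nm}w_m$ gives $w_n=0$, a contradiction. Hence $P\cong P_\gamma$, and $\gamma$ is narrow by the first paragraph.
\end{proof}

\section{Examples and applications}\label{sec:exs}

\subsection{When intervals suffice}

\begin{corollary}\label{cor:intervals}
Let $\I$ be weakly admissible. If there is no non-zero ray, then every indecomposable projective is isomorphic to some $P_J$. The converse holds if $\A$ satisfies \eqref{eq:uniform}.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, any other indecomposable projective $P$ has no interval quotient. Lemma~\ref{lem:noquot} then lets us choose arrows $\alpha_1,\alpha_2,\dots$ recursively so that $P(\alpha_1\cdots\alpha_n)\ne0$. They form a non-zero ray.

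Conversely, assume \eqref{eq:uniform} and let $\gamma$ be a non-zero ray. Then $P_\gamma$ is a non-zero projective without interval quotients. By Lemma~\ref{lem:PJ}, none of its indecomposable summands is a $P_J$.
\end{proof}

If $\A$ is left $Q$-bounded, a non-zero ray would visit some vertex $x$ infinitely often. This is impossible because $\J(x,x)$ is nilpotent. We thus recover \cite[Theorem 2]{PRY}.

\begin{example}
Let $Q$ be the grid with vertices $\mathbb Z^d$ and arrows $y\to y+e_i$. Thread it arbitrarily, and let $\I$ be generated by the commutativity relations of the squares. Then $\A$ is neither left nor right $Q$-bounded, but Corollary~\ref{cor:uniform} applies. The vertices of a ray $\gamma$ converge coordinatewise to a point
\[a\in(\mathbb Z\cup\{-\infty\})^d\setminus\mathbb Z^d.\]
The representation $P_\gamma$ is $k$ at the vertices $y\ge a$, with identity maps, and is zero at the other vertices. By \eqref{eq:hom}, it depends only on $a$ and has endomorphism ring $k$. The indecomposable projectives are therefore the $P_J$ and one further representation for each such $a$.
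\end{example}

\begin{example}
Let $Q$ have vertices $n\ge0$, arrows $a_n\colon n\to n-1$ and a loop $b_n$ at each vertex, with empty threads. For $\I=0$, no interval or ray is narrow, so there is no non-zero projective. Now let $\I$ be generated by the paths $b_{n-1}a_n$. Still no representable functor is pwf, but the tails of $\gamma=a_1a_2\cdots$ are narrow. Every other non-zero ray has a tail $b_nb_n\cdots$. By Theorem~\ref{thm:monomial}, $P_\gamma$ is the only indecomposable projective.
\end{example}

\subsection{Sharpness}

In the last two examples all threads are empty, and $\I$ is a weakly admissible ideal generated by differences of paths of length at least two.

\begin{example}\label{ex:group}
In Theorem~\ref{thm:rays}(1), ``quotient'' cannot be replaced by ``direct summand'', even for locally finite $Q$. In particular, condition \eqref{eq:uniform} cannot be dropped from Corollary~\ref{cor:uniform}.

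Let $G_1\subsetneq G_2\subsetneq\cdots$ be finite abelian groups whose orders are invertible in $k$, and let $G$ be their union. Let $Q$ have vertices $n\ge0$, and one arrow $n\to n-1$ labelled $g$ for each $g\in G_n$. Identify two parallel paths when their labels have the same product. Then $\A(m,n)=kG_m$ for $m>n$.

Let $T$ be the constant representation $k$, on which all arrows act as $1$. Let $\xi$ be the system whose morphism $n\to n-1$ is the average of the arrows. The transition map $kG_m\to kG_{m+1}$ sends every group element to the average of $G_{m+1}$. It follows that $P_\xi\cong T$. So $T$ is an indecomposable projective and $\xi$ is an end.

For any ray $\gamma$, we can identify all the spaces $P_\gamma(n)$ with $kG$ so that each arrow acts by multiplication by its label. A morphism $T\to P_\gamma$ is a sequence $u_n\in kG$ with $gu_n=u_{n-1}$ for all $g\in G_n$. The $u_n$ are then all equal and invariant under the infinite group $G$, so they vanish. Hence $\Hom(T,P_\gamma)=0$ for every ray $\gamma$. The representation $T$ is not a summand of any $P_J$ either, since these have finite support.
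\end{example}

\begin{example}
Countability cannot be dropped from Theorem~\ref{thm:rays}, and totally ordered index sets do not suffice in Theorem~\ref{thm:main}.

Let the vertices of $Q$ be the finite subsets of an uncountable set $S$. Take an arrow $F\cup\{a\}\to F$ whenever $a\notin F$, and identify all parallel paths. The constant representation $T$ is $P_\xi$ for the system of all vertices, so it is an indecomposable projective.

Let $\zeta$ be a system with totally ordered index set and $P_\zeta\neq0$. After passing to a cofinal subset, its morphisms are non-zero, so its vertices form a chain of finite sets. The union of this chain is countable, and $P_\zeta(\{a\})=0$ for every $a\in S$ outside it. Hence $T$ is not a quotient of $P_\zeta$.
\end{example}

\begin{thebibliography}{EEG09}

\bibitem[AR94]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

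\bibitem[BCB20]{BCB} M.~B. Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. 148 (2020), 4581--4596.

\bibitem[BvR14]{BvR} C.~F. Berg and A.-C. van Roosmalen, \emph{Representations of thread quivers}, Proc. Lond. Math. Soc. 108 (2014), 253--290.

\bibitem[CB15]{CB} W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. 14 (2015), 1550066.

\bibitem[DR26]{DR} E.~M. Del Regno, \emph{On the hereditariness of the representations of thread quivers}, arXiv:2604.27566.

\bibitem[EEG09]{EEG} E.~Enochs, S.~Estrada and J.~R. Garc\'ia Rozas, \emph{Injective representations of infinite quivers. Applications}, Canad. J. Math. 61 (2009), 315--335.

\bibitem[H\"op83]{Hop} M.~H\"oppner, \emph{A note on the structure of injective diagrams}, Manuscripta Math. 44 (1983), 45--50.

\bibitem[IRT19]{IRT} K.~Igusa, J.~D. Rock and G.~Todorov, \emph{Continuous quivers of type A (I) Foundations}, arXiv:1909.10499.

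\bibitem[Jia18]{Jiao} P.~Jiao, \emph{Projective objects in the category of pointwise finite dimensional representations of an interval finite quiver}, arXiv:1804.04282.

\bibitem[JW61]{JW} R.~E. Johnson and E.~T. Wong, \emph{Quasi-injective modules and irreducible rings}, J. London Math. Soc. 36 (1961), 260--268.

\bibitem[PRY24]{PRY} C.~Paquette, J.~D. Rock and E.~Y{\i}ld{\i}r{\i}m, \emph{Categories of generalized thread quivers}, arXiv:2410.14656.

\end{thebibliography}

\end{document}
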